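# The spectral picture of Bergman–Toeplitz operators with arbitrary harmonic polynomial symbols

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that Weyl's theorem holds for every Toeplitz operator on the Bergman space whose symbol is a harmonic polynomial. The spectrum consists of the spectrum of the corresponding Hardy-space operator together with isolated eigenvalues, which can accumulate only at cusps of the boundary curve. We give a sign test for accumulation at an ordinary cusp and find the asymptotics of the eigenvalues. It follows that infinitely many isolated points occur in bidegree $(m,k)$, $m,k\ge1$, if and only if $m+k\ge4$. For symbols $\bar z+p$ with $p$ of any prescribed degree $k\ge3$, every number $0,1,2,\dots,\infty$ of isolated points occurs.

## 1. Introduction

Let $T_\varphi$ be the Toeplitz operator with symbol $\varphi$ on the Bergman space $L^2_a$ of the unit disc $\mathbb D$, and let $\mathbb T=\partial\mathbb D$. Throughout,
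$$\varphi(z)=q(\bar z)+p(z),$$
where $q$ is a polynomial of degree $m\ge1$ with $q(0)=0$, and $p$ is a nonconstant rational function without poles in $\overline{\mathbb D}$. If $p$ is a polynomial of degree $k$, we call $\varphi$ a harmonic polynomial of *bidegree* $(m,k)$. Put
$$Q(z)=q(1/z),\qquad R=Q+p,$$
so that $R=\varphi$ on $\mathbb T$. The *cusp values* of $\varphi$ are the finitely many numbers $R(z)$ with $z\in\mathbb T$ and $R'(z)=0$.

It is classical (see [4, Lemma 2.2]) that the essential spectrum of $T_\varphi$ is $\varphi(\mathbb T)$, and that off this curve the index is minus the winding number. Thus
$$\operatorname{ind}(T_\varphi-\lambda)=m-d(\lambda),\qquad\lambda\notin\varphi(\mathbb T),\tag{1}$$
where $d(\lambda)$ is the number of zeros of $R-\lambda$ in $\mathbb D$, counted with multiplicity. Set
$$\Sigma(\varphi)=\varphi(\mathbb T)\cup\{\lambda\notin\varphi(\mathbb T):d(\lambda)\ne m\},\qquad \Lambda(\varphi)=\sigma(T_\varphi)\setminus\Sigma(\varphi).$$
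The compact connected set $\Sigma(\varphi)$ is the Weyl spectrum of $T_\varphi$. It is also the spectrum of the Hardy-space Toeplitz operator with the same boundary symbol. *Weyl's theorem* for $T_\varphi$ is the statement that $\Lambda(\varphi)$ is the set of isolated points of $\sigma(T_\varphi)$ that are eigenvalues of finite multiplicity.

### Known results

On the Hardy space, Coburn [1] showed that a nonzero Toeplitz operator or its adjoint is injective, and deduced Weyl's theorem. On the Bergman space this alternative fails: Sundberg and Zheng [9] found a rational $p$ for which $T_{\bar z+p}$ has an isolated eigenvalue. Extending [11], Guo, Zhao and Zheng [4] proved the following.

* The spectrum of $T_{\bar z+p}$ is connected if $p$ is a polynomial of degree at most $2$.
* For each $k\ge3$ there is a polynomial $p$ of degree $k$ for which this spectrum has at least one, and at most finitely many, isolated points.
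* Weyl's theorem holds for $T_{\bar z+p}$ with $p$ in the disc algebra.

These results, like the recent work [8], rest on an explicit eigenvalue criterion that is special to $m=1$.

Lee [7] and Cui, Lu, Yang and Zu [2] proved Coburn's alternative for $\bar z+cz^n$ and $\bar z^m+cz^n$, respectively. The paper [2] also treats the spectrum for $\bar z^m+\alpha z^m+\beta$, and for harmonic polynomials such that the zeros of $R-\lambda$ have distinct moduli for every $\lambda\notin\varphi(\mathbb T)$.

Golinskii, Kupin, Leblond and Nemaire [3] treated, among other symbols, harmonic polynomials for which $\varphi(\mathbb T)$ is a Jordan curve without cusps. They proved that $\sum\operatorname{dist}(\lambda,\Sigma(\varphi))^{3+\varepsilon}<\infty$, where the sum is over the eigenvalues in the unbounded component of $\mathbb C\setminus\varphi(\mathbb T)$.

To my knowledge, two basic questions about harmonic polynomial symbols have remained open. Can a bounded component of index zero be filled with eigenvalues? Can the spectrum have infinitely many isolated points? We show that the answers are no and yes, respectively.

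### New results

**Theorem A.** *Let $E$ be the set of $\lambda\notin\varphi(\mathbb T)$ for which neither $T_\varphi-\lambda$ nor its adjoint is injective. Every accumulation point of $E$ in $\mathbb C$ is a cusp value. Consequently:*

1. *$\Lambda(\varphi)$ is exactly the set of isolated points of $\sigma(T_\varphi)$, and Weyl's theorem holds for $T_\varphi$.*
2. *If $R'$ has no zero on $\mathbb T$, then $E$ and $\Lambda(\varphi)$ are finite.*

Weyl's theorem is classical for analytic and co-analytic symbols, so it holds for all harmonic polynomials.

**Theorem B.** *Suppose that $R-\lambda_0$ has a zero of order exactly two at $z_0\in\mathbb T$, no other zero on $\mathbb T$, and exactly $m-1$ zeros in $\mathbb D$. Put*
$$\kappa=\frac{p'(z_0)}{z_0R''(z_0)}.$$

1. *If $\operatorname{Re}\kappa>0$, then $\Lambda(\varphi)$ does not accumulate at $\lambda_0$.*
2. *If $\operatorname{Re}\kappa<0$, then, apart from finitely many, the points of $\Lambda(\varphi)$ near $\lambda_0$ form an infinite sequence of distinct points*
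$$\lambda_n=\lambda_0+\frac{p'(z_0)^2}{2R''(z_0)\,n^2}\Big(1+O\Big(\frac{\log n}{n}\Big)\Big),\qquad n\ge n_0.$$

**Theorem C.**

1. *Let $m,k\ge1$ and $m+k\ge4$. There is a harmonic polynomial of bidegree $(m,k)$ for which $\sigma(T_\varphi)$ has infinitely many isolated points. Arbitrarily large finite numbers of isolated points also occur in this bidegree.*
2. *For every $k\ge3$ and every $N\in\{0,1,2,\dots,\infty\}$ there is a polynomial $p$ of degree $k$ such that $\sigma(T_{\bar z+p})$ has exactly $N$ isolated points.*

The degree restrictions are sharp. If $m+k\le3$, the spectrum is connected by [4, Theorem 3.1] and [11], after scaling and possibly taking adjoints.

For an explicit example, let $a=\frac23(1+i)$ and
$$p(z)=\frac{(1-z)^2(1-az)^2-1}{z}.$$
Here $|a|<1$ and $(1-a)^2=-(3+4i)/9$. By Theorem B with $z_0=1$, this cubic gives an operator $T_{\bar z+p}$ with isolated eigenvalues $\lambda_n\sim 1/(4(1-a)^2n^2)$.

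The idea of the proof of Theorem A is as follows. Eigenvalues are zeros of a monodromy determinant of a first-order differential equation. This determinant continues analytically through the essential spectrum to $\lambda=\infty$, where it can be shown not to vanish identically.

## 2. The differential equation

The reduction to a differential equation is due to [9] for $m=1$; see [10] and [2] for higher powers of $\bar z$. We apply it to primitives of eigenfunctions. Let
$$V=\operatorname{span}\{z^{-1},\dots,z^{-m}\},\qquad Z_\lambda=R^{-1}(\lambda)\subset\widehat{\mathbb C}.$$
We call the points of $Z_\lambda$ *roots*. For $H\in V$ consider
$$(R-\lambda)\,dF+F\,dQ=dH.\tag{2}$$
This linear equation is regular on $\widehat{\mathbb C}\setminus(Z_\lambda\cup\{0\})$, so its solutions continue along every path in that set. Given a base point $z_*\in\mathbb D\setminus(Z_\lambda\cup\{0\})$, let $F_{H,\lambda}$ be the solution germ with $F_{H,\lambda}(z_*)=0$. Its continuation along a fixed path is linear in $H$, and is holomorphic in $\lambda$ as long as $Z_\lambda$ avoids the path.

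**Lemma 1.** *If $\lambda\notin\varphi(\mathbb T)$, then $H\mapsto F_{H,\lambda}'$ is an isomorphism from*
$$\{H\in V:F_{H,\lambda}\text{ extends holomorphically to }\mathbb D\}$$
*onto $\ker(T_\varphi-\lambda)$.*

*Proof.* We have $T_{\bar z^j}z^n=\frac{n-j+1}{n+1}z^{n-j}$ for $n\ge j$, and $T_{\bar z^j}z^n=0$ otherwise. Hence
$$T_{q(\bar z)}F'=(QF-H_F)',$$
where $H_F\in V$ is the principal part of $QF$ at $0$. This holds for monomials $F$, and then by Taylor approximation whenever $F'\in L^2_a$. Therefore
$$(T_\varphi-\lambda)F'=(R-\lambda)F'+Q'F-H_F'.$$
So the primitive vanishing at $z_*$ of any element of the kernel is some $F_{H,\lambda}$.

Conversely, let $F=F_{H,\lambda}$ be holomorphic in $\mathbb D$. Since (2) is regular on $\mathbb T$, the function $F$ continues across $\mathbb T$, and $F'\in L^2_a$. Also $(QF-H)'=(\lambda-p)F'$ is holomorphic at $0$, so $H=H_F$ and $F'$ is in the kernel. Finally, $F'=0$ forces $F=0$ and $H=0$. ∎

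For $0<r<1$ put $\varphi_r(z)=q(\bar z/r)+p(rz)$. The associated rational function is $R(rz)$, and $V$ is invariant under dilations. So (1) and Lemma 1 describe $T_{\varphi_r}$ in terms of the same equation (2), with $r\mathbb D$ in place of $\mathbb D$.

We also need a standard local fact. Consider an equation $a(x)F'+b(x)F=h(x)$ with holomorphic coefficients, where $a$ has a simple zero at $x_0$. Call $\alpha=b(x_0)/a'(x_0)$ the *exponent* at $x_0$. For (2), the exponent at a simple root is the value there of $dQ/dR$.

**Lemma 2.** *Nonzero homogeneous solutions have the form $(x-x_0)^{-\alpha}u(x)$, with $u$ holomorphic and $u(x_0)\ne0$. If $\alpha\notin\{1,2,\dots\}$, every solution that is single-valued around $x_0$ is holomorphic at $x_0$. If $\alpha\notin\{0,-1,-2,\dots\}$, there is exactly one solution holomorphic at $x_0$, and it depends holomorphically on parameters.*

*Proof.* Take $x_0=0$. Multiplying $F$ by a zero-free holomorphic function reduces the equation to $x\tilde F'+\alpha\tilde F=\tilde h$ with $\tilde h$ holomorphic. On Laurent coefficients this reads $(n+\alpha)\tilde F_n=\tilde h_n$, and all the assertions follow. ∎

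## 3. The monodromy determinant

Let $\Pi\subset\widehat{\mathbb C}$ be the set of poles of $R$. Let $\Omega$ be $\mathbb C$ with $R(z_*)$ and the critical values of $R$ removed.

For $\lambda\in\Omega$, a *lasso* around $a\in Z_\lambda$ is a loop in $\widehat{\mathbb C}\setminus(Z_\lambda\cup\Pi)$ of the following kind. It follows a path from $z_*$ to the boundary of a small disc about $a$, goes once around this boundary (its *head*), and returns along the same path. The disc contains no other point of $Z_\lambda\cup\Pi$. Lassos need not be simple or mutually disjoint.

For a loop $\gamma$ based at $z_*$, let $M_\gamma(H,\lambda)$ be the value at $z_*$ of the continuation of $F_{H,\lambda}$ along $\gamma$. It vanishes exactly when the germ returns to itself.

**Proposition 3.** *Let $\lambda_1\in\Omega$, and let $\gamma_1,\dots,\gamma_d$ be lassos around distinct points of $Z_{\lambda_1}$. For all $\lambda\neq\lambda_1$ near $\lambda_1$, the functionals $M_{\gamma_j}(\cdot,\lambda)$ on $V$ have rank $\min(d,m)$.*

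*Proof.* Since $\#Z_{\lambda_1}=\deg R>m$, we may add or delete lassos and assume $d=m$. Suppose, for a contradiction, that
$$\det\big[M_{\gamma_j}(z^{-i},\lambda)\big]_{i,j=1}^m$$
vanishes identically near $\lambda_1$.

*Step 1: continuation to infinity.* As $\lambda$ moves along a path in the connected set $\Omega$, the roots move without meeting each other or $\Pi\cup\{z_*\}$. Extend this motion to an isotopy of the sphere fixing $\Pi\cup\{z_*\}$, and let it carry the lassos. By homotopy invariance, the determinant formed with continuously moving lassos is the analytic continuation of the original one. So it remains zero.

Choose $L$ larger than $|R(z_*)|$ and than the moduli of all finite critical values. Then $U=\{|R|\ge L\}$ is a disjoint union of closed discs $U_b$, $b\in\Pi$. On $U_b$ there is a coordinate $x=x_b$ with $R=x^{-\mu_b}$, where $\mu_b$ is the order of the pole. In particular $\mu_0=m$.

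Transport the lassos to $\lambda=2L$. After a homotopy they are piecewise smooth, meet $\partial U$ finitely often, and have their heads inside $U$.

For $\lambda=2L\tau$ with $\tau\ge1$, put $\varepsilon_b=\tau^{-1/\mu_b}$ and deform the lassos as follows. Keep the arcs outside $U$. Replace each arc in $U_b$ by its image under $x\mapsto\varepsilon_bx$. Reconnect the endpoints by radial segments. This gives a continuous family of lassos for $Z_\lambda$, so the determinant vanishes for all $\tau$.

The encircled roots in $U_b$ have coordinates $\varepsilon_b\omega_{b,1},\dots,\varepsilon_b\omega_{b,\nu_b}$, where the $\omega_{b,j}$ are distinct and independent of $\tau$. Moreover
$$\nu_b\le\mu_b,\qquad\sum_{b\in\Pi}\nu_b=m.$$

*Step 2: estimates.* Fix a norm on $V$. With positive constants independent of $\tau$, each of the lassos $\gamma$ satisfies
$$c\lambda\le|R-\lambda|\le C\lambda\ \text{ on }\gamma,\qquad \int_\gamma(1+|H|)\,|dp|\le C\lambda\ \text{ for }\|H\|\le1.\tag{3}$$

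For the first estimate, note that $|R|\le\lambda/2$ on the arcs outside $U$ and on the radial segments. On the shrunken arcs, $R/\lambda$ ranges over a fixed compact subset of $\mathbb C\setminus\{1\}$.

For the second, in $U_0$ we have $|H|\le C|R|\le C\lambda$, while $p$ is holomorphic and the length of $\gamma$ is bounded. Outside $U_0$ the function $H$ is bounded, and the arcs outside $U$ contribute $O(1)$. In $U_b$ with $b\ne0$ we have $|dp|\le C|x|^{-\mu_b-1}|dx|$. The integral of this over the radial segments and shrunken arcs is $O(\varepsilon_b^{-\mu_b})=O(\lambda)$.

For each $\tau$ choose $H=H_\tau$ of norm one annihilated by all $m$ functionals. Put $F=F_{H,\lambda}$ and $G=(R-\lambda)F-H$. By (2),
$$dG=F\,dp=\frac{G+H}{R-\lambda}\,dp,\qquad G(z_*)=-H(z_*).$$
Gronwall's inequality and (3) give $|G|\le C$ along every lasso.

The rational function $dQ/dR$ is nonconstant, since it equals $1$ at $0$ and vanishes at the poles of $p$. We may therefore let $\tau\to\infty$ through values for which no exponent on $Z_\lambda$ is an integer. Since $F$ has trivial monodromy along each lasso, Lemma 2 shows that $F$ and $G$ are holomorphic inside each head.

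Let $a$ be an encircled root. If $a\in U_0$, the maximum principle gives
$$|H(a)|=|G(a)|\le C.$$
If $a\in U_b$ with $b\ne0$, then $|F|=|G+H|/|R-\lambda|\le C/\lambda$ on the head, and hence at $a$. Evaluating (2) at $a$ gives
$$\Big|\frac{dH}{dx_b}(a)\Big|=\Big|F(a)\frac{dQ}{dx_b}(a)\Big|\le\frac C\lambda.$$

*Step 3: the limit.* Put $f_0=x_0^mH$, and $f_b=dH/dx_b$ for $b\ne0$. Each $f_b$ is holomorphic on $U_b$, and by Step 2 it is $O(\varepsilon_b^{\mu_b})$ at the points $\varepsilon_b\omega_{b,j}$. Its divided differences of order $l<\nu_b$ at these points are therefore $O(\varepsilon_b^{\mu_b-l})$, and tend to zero.

Pass to a subsequence with $H_\tau\to H_\infty\ne0$. By Cauchy's formula, the divided differences converge to the Taylor coefficients at $b$ of the function $f_b$ formed from $H_\infty$. So that function vanishes at $b$ to order at least $\nu_b$.

Regard $H_\infty$ as a nonconstant polynomial in $w=1/z$. The condition at $b=0$ says that its degree is at most $m-\nu_0$. The other conditions say that its derivative has at least $\sum_{b\ne0}\nu_b=m-\nu_0$ zeros in the finite $w$-plane, counted with multiplicity. This is impossible. ∎

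## 4. Proof of Theorem A

Fix any $\lambda_0\in\mathbb C$ and a base point $z_*\in\mathbb D\setminus(Z_{\lambda_0}\cup\{0\})$. Around the points $a\in Z_{\lambda_0}\cap\overline{\mathbb D}$ choose small disjoint closed discs $B_a$ containing no other point of $Z_{\lambda_0}\cup\Pi$, with $B_a\subset\mathbb D$ if $a\in\mathbb D$. Choose paths $\ell_a$ in $\mathbb D\setminus(Z_{\lambda_0}\cup\{0\})$ from $z_*$ to $\partial B_a\cap\mathbb D$.

For $\lambda$ in a small disc $W$ about $\lambda_0$, the set $Z_\lambda$ avoids all $\ell_a$ and $\partial B_a$, and $Z_\lambda\cap\overline{\mathbb D}\subset\bigcup B_a$.

For $S\subset Z_{\lambda_0}\cap\overline{\mathbb D}$, let $d_S$ be the total multiplicity of the roots in $S$. Let $K_S(\lambda)$ be the space of $H\in V$ such that, for each $a\in S$, the continuation of $F_{H,\lambda}$ along $\ell_a$ extends holomorphically to $B_a$.

**Lemma 4.** *The space $K_S(\lambda)$ is the common kernel of a family of functionals on $V$ that depend holomorphically on $\lambda\in W$. For all $\lambda\ne\lambda_0$ near $\lambda_0$,*
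$$\dim K_S(\lambda)\le\max(m-d_S,0).$$

*Proof.* Continue $F=F_{H,\lambda}$ along $\ell_a$ and then once around $\partial B_a$. It extends to $B_a$ exactly when it returns to its initial value on $\partial B_a$ and
$$\int_{\partial B_a}F(z)(z-a)^n\,dz=0\qquad(n\ge0).$$
These conditions give the required functionals.

For $\lambda_1\in W\cap\Omega$, the discs $B_a$ with $a\in S$ contain $d_S$ distinct roots. Form lassos around them that follow $\ell_a$ and then stay in $B_a$. Their monodromy functionals vanish on $K_S(\lambda)$. By Proposition 3, the asserted bound holds at some point of $W$.

Hence some minor of order $\min(m,d_S)$ of our family is not identically zero on $W$. This minor has no zeros in a punctured neighbourhood of $\lambda_0$. ∎

Now suppose that $\lambda_0$ is not a cusp value. Then for $\lambda\in W$, each $B_a$ with $a\in\mathbb T$ contains exactly one root. Given $\lambda\in W\setminus\varphi(\mathbb T)$, let $S$ consist of those $a$ for which $Z_\lambda\cap B_a\subset\mathbb D$. Then $d_S=d(\lambda)$.

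A solution of (2) that is holomorphic in $\mathbb D$ extends to each $B_a$ with $a\in S$, because the convex set $B_a\cap\mathbb D$ contains all the singular points in $B_a$. There are only finitely many possible sets $S$. So Lemmas 1 and 4 and formula (1) give
$$\dim\ker(T_\varphi-\lambda)\le\max\big(\operatorname{ind}(T_\varphi-\lambda),0\big)$$
for all $\lambda\notin\varphi(\mathbb T)$ in a punctured neighbourhood of $\lambda_0$. For such $\lambda$, either the kernel or the cokernel is zero. Thus $E$ does not accumulate at $\lambda_0$.

Since $E$ is bounded and $\Lambda(\varphi)\subset E$, assertion 2 follows. All cusp values lie in the closed set $\Sigma(\varphi)$, so every point of $\Lambda(\varphi)$ is isolated in the spectrum. It is an eigenvalue of finite multiplicity because the operator is Fredholm of index zero there. Conversely, $\Sigma(\varphi)$ is connected and has more than one point, so it contains no isolated point of the spectrum. This proves assertion 1. ∎

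## 5. Two merging singular points

At a cusp, two singular points of (2) merge. The next lemma controls this situation. Its proof uses a Laplace-type integral along a flow, in the spirit of the theory of confluent singularities (see [6]).

We use Watson's uniqueness theorem [5, Chapter VIII]: if $g$ is holomorphic in a sector with vertex $0$ and opening greater than $\pi$, and $|g(s)|\le C^{n+1}n!\,|s|^n$ there for all $n$, then $g\equiv0$.

Let $A(x)$ and $h(x,s)$ be holomorphic near the origin, with $A(0)=1$, and consider
$$(x^2-s^2)F'+A(x)F=h(x,s).\tag{4}$$
Fix $0<\delta<\pi/2$. For $\eta,\varepsilon>0$ put
$$\Gamma=\{0<|s|<\varepsilon,\ |\arg s|<\pi-\delta\},\qquad\Delta=\{|x|<3\eta\},\qquad\Delta_s=\Delta\setminus\{-us:u\ge1\}.$$

**Lemma 5.** *Let $\eta$, and then $\varepsilon$, be sufficiently small. For $s\in\Gamma$, equation (4) has a unique solution $\Psi_s$ holomorphic in $\Delta_s$, and $\psi(s)=\Psi_s(\eta)$ is holomorphic in $\Gamma$. If $f$ is holomorphic near $0$, then either $f-\psi$ vanishes for all small $s\in\Gamma$, or*
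$$f(s)-\psi(s)=b\,s^\nu(1+O(s))\qquad(s\to0,\ s\in\Gamma)$$
*for some $b\ne0$ and some integer $\nu\ge0$.*

*Proof.* The only singular point in the simply connected domain $\Delta_s$ is $x=s$. Its exponent $A(s)/(2s)$ does not lie in $(-\infty,0]$. So Lemma 2 gives the first assertion.

Let $c=\frac12\sin(\delta/2)$, and take $\eta$ so small that $|A-1|\le c$ on $\Delta$. For $t$ in the sector $\Theta=\{|\arg t|\le(\pi-\delta)/2\}$, on which $\operatorname{Re}t\ge2c|t|$, define
$$t_0=\frac{\operatorname{artanh}(s/\eta)}{s}=\frac1\eta+O(s^2),\qquad v=s(t+t_0),\qquad\xi(t,s)=s\coth v.$$
Then $\xi(0,s)=\eta$ and $\partial_t\xi=-(\xi^2-s^2)$. Put
$$I(t,s)=h(\xi(t,s),s)\exp\Big(-\int_0^tA(\xi(t',s))\,dt'\Big),$$
where the integral is along the segment. We consider two ranges:

* (a) $|s|\le\rho_t:=\varepsilon/(1+|t|)$, with any argument of $s$;
* (b) $s\in\Gamma$ and $\arg t=-\frac12\arg s$.

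In range (a) we have $|v|\le1$, and $I$ is holomorphic in $s$, including at $s=0$. In range (b) we have $st\in\Theta$, so $v$ is within the small distance $|st_0|$ of $\Theta$.

In both ranges $v$ stays a fixed distance from $i\pi\mathbb Z\setminus\{0\}$, so $\coth v-1/v$ is bounded. Hence $\xi=1/(t+t_0)+O(s)$ uniformly, and $|\xi|\le2\eta$ when $\varepsilon$ is small. Therefore
$$|I(t,s)|\le Ce^{-c|t|}\quad\text{in both ranges.}\tag{5}$$

In range (b), $\xi\to s$ as $|t|\to\infty$. We claim that $\xi$ stays in $\Delta_s$. It lies on the slit only if $v\in(-\infty,0)+i\pi j$ for some integer $j$. The case $j\ne0$ is excluded because $v$ is close to $\Theta$. For $j=0$, note that $st_0$ and $st$ have arguments $\arg s+o(1)$ and $\frac12\arg s$. These lie in $(-\pi,\pi)$ and differ by less than $\pi$, so the sum $v$ is not negative. This proves the claim.

By (4), the $t$-derivative of $\Psi_s(\xi)\exp(-\int_0^tA(\xi)\,dt')$ is $-I$. Hence
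$$\psi(s)=\int_{\arg t=-\frac12\arg s}I(t,s)\,dt.$$

Write $I(t,s)=\sum_j I_j(t)s^j$ in range (a). By (5) and Cauchy's estimates, $|I_j(t)|\le Ce^{-c|t|}\rho_t^{-j}$. In range (b) it follows that
$$\Big|I(t,s)-\sum_{j<n}I_j(t)s^j\Big|\le3Ce^{-c|t|}\Big(\frac{2|s|}{\rho_t}\Big)^n.$$
Indeed, for $|s|\le\rho_t/2$ we sum the tail of the series, and for $|s|>\rho_t/2$ we estimate $I$ and the partial sum separately.

By Cauchy's theorem, $a_j=\int I_j(t)\,dt$ is the same on all rays in the interior of $\Theta$. Integrating the last inequality gives
$$\Big|\psi(s)-\sum_{j<n}a_js^j\Big|\le C_1^{n+1}n!\,|s|^n\qquad(s\in\Gamma,\ n\ge0).$$
For small $s$, the function $f-\psi$ has an expansion with bounds of the same form. If all its coefficients vanish, Watson's theorem gives $f-\psi\equiv0$. Otherwise its first nonzero coefficient gives the asserted asymptotics. ∎

## 6. Proof of Theorem B

**A single candidate eigenfunction.** Choose $r<1$ so that $S=Z_{\lambda_0}\cap\mathbb D$ lies in $r\mathbb D$. Take $z_*$, and the discs and paths of Section 4 for $a\in S$, inside $r\mathbb D$.

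For $\lambda$ near $\lambda_0$, the operator $T_{\varphi_r}-\lambda$ has index $1$. By Lemma 1, some $H\ne0$ makes $F_{H,\lambda}$ holomorphic in $r\mathbb D$. All such $H$ lie in $K_S(\lambda)$, and Lemma 4 gives $\dim K_S(\lambda)\le1$ for $\lambda\ne\lambda_0$. So for $\lambda\ne\lambda_0$ they form exactly the line $K_S(\lambda)$.

Apply Cramer's rule to $m-1$ generically independent functionals from Lemma 4. This gives a vector $H_\lambda$, holomorphic in a full neighbourhood of $\lambda_0$, which spans this line for $\lambda\ne\lambda_0$. Write $F_\lambda=F_{H_\lambda,\lambda}$.

**Local coordinates.** Put $c_0=2p'(z_0)^2/R''(z_0)$, which is nonzero in both cases of the theorem. Choose a coordinate $x$ at $z_0$ with
$$R=\lambda_0+c_0x^2,\qquad z=z_0\big(1-2\kappa x+O(x^2)\big).$$
Since $Q'(z_0)=-p'(z_0)$, we have $dQ/dx=c_0$ at $x=0$. Write $\lambda=\lambda_0+c_0s^2$. Then (2) takes the form (4), with $A=c_0^{-1}dQ/dx$ and $h=c_0^{-1}dH_\lambda/dx$. Note that $h$ is even in $s$. We identify points near $z_0$ with their $x$-coordinates, so the two roots near $z_0$ are $\pm s$.

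Let $\beta=\pm1$ be the sign of $\operatorname{Re}\kappa$. Choose $\delta\in(0,\pi/2)$ with $\operatorname{Re}(\beta\kappa e^{i\theta})>0$ for $|\theta|\le\delta$. We have
$$|z|^2=1-4\operatorname{Re}(\kappa x)+O(|x|^2).$$
So we may take $\eta$ as in Lemma 5, and so small that $\Delta$ misses $r\overline{\mathbb D}$ and $|z|$ strictly decreases in $\Delta$ in all directions $\beta e^{i\theta}$ with $|\theta|\le\delta$.

In particular, $\beta\eta$ lies in $\mathbb D$. If $s$ is small and $\beta s$ lies in $\mathbb D$, then $s\in\Gamma$, and $|z|$ increases along the segment from $\beta\eta$ to $\beta s$.

Continue $F_\lambda$ from $r\mathbb D$ to $\beta\eta$ along a radius of $\mathbb D$. The resulting germ is holomorphic in $\lambda$ in a full neighbourhood of $\lambda_0$. By (1), Lemma 1 and the monodromy theorem, a point $\lambda\ne\lambda_0$ near $\lambda_0$ belongs to $\Lambda(\varphi)$ if and only if $\lambda=\lambda_0+c_0s^2$ for some $s\in\Gamma$ satisfying both of the following.

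* (I) The root $\beta s$ is in $\mathbb D$, and the root $-\beta s$ is outside $\overline{\mathbb D}$.
* (II) The continuation of $F_\lambda$ along the segment from $\beta\eta$ to $\beta s$ is holomorphic at $\beta s$.

Condition (I) holds for all small $s$ with $|\arg s|\le\delta$. By Theorem A, $\Lambda(\varphi)$ has no interior. Hence
$$\text{(II) cannot hold for all small }s\in\Gamma.\tag{6}$$

**The case $\beta=1$.** The segment from $\eta$ to $s$ lies in $\Delta_s$, so (II) says that $F_\lambda(\eta)-\psi(s)=0$. By (6) and Lemma 5, this equation has no small solutions in $\Gamma$. This proves assertion 1.

**The case $\beta=-1$.** The broken line through $-3\eta,-\eta,-s,s,\eta,3\eta$ is a simple arc. It divides $\Delta$ into an upper domain $\Delta^+$ and a lower domain $\Delta^-$. Let $F^\pm$ be the continuations to $\Delta^\pm$ of the germ of $F_\lambda$ at $-\eta$.

The values $F^\pm(\eta)$ are obtained by continuation along the two halves of the circle $|x|=\eta$. They are therefore even holomorphic functions of $s$ near $0$. Put
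$$D_\pm(s)=F^\pm(\eta)-\psi(s).$$

The exponent $-A(-s)/(2s)$ at $-s$ is not a positive number. By Lemma 2, (II) is equivalent to single-valuedness around $-s$, that is, to $F^+=F^-$ on the segment $(-s,s)$.

Let $Y^\pm$ be the continuations to $\Delta^\pm$ of the homogeneous solution with $Y(\eta)=1$. Continuing along the segment from $\eta$ to $s$ shows that $F^\pm=\Psi_s+D_\pm Y^\pm$ near $s$. By Lemma 2, $Y^+=e^{-2\pi i\alpha(s)}Y^-$ on $(-s,s)$, where $\alpha(s)=A(s)/(2s)$. Hence (II) is equivalent to
$$D_+(s)=e^{2\pi i\alpha(s)}D_-(s).\tag{7}$$

We claim that neither of $D_\pm$ vanishes identically. Suppose $D_+\equiv0$; the other case is symmetric. For small purely imaginary $s$, both $s$ and $-s$ lie in $\Gamma$. So the germ of $F^+$ at $\eta$ agrees with both $\Psi_s$ and $\Psi_{-s}$. Since $\Delta_s\cap\Delta_{-s}$ is connected, $F^+$ extends holomorphically to $\Delta_s\cup\Delta_{-s}=\Delta$. Then $F^-$ is the same function, and $D_-(s)=0$. By the identity theorem $D_-\equiv0$, and (7) contradicts (6).

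Lemma 5 now gives $D_+/D_-=bs^\nu(1+O(s))$ with $b\ne0$ and $\nu\in\mathbb Z$. Put $y=1/(2s)$, so that $\alpha(s)=y+O(1)$. Equation (7) becomes
$$y+g(y)=n,\qquad n\in\mathbb Z,$$
where $g$ is holomorphic and $O(\log|y|)$ for large $y$ with $|\arg y|<\pi-\delta$.

Any large solution in this sector has $n>0$ and $y=n+O(\log n)$. For each large $n$, Rouché's theorem on $|y-n|=n/2$ gives exactly one solution. The corresponding points
$$s_n=\frac1{2n}\Big(1+O\Big(\frac{\log n}n\Big)\Big)$$
satisfy (I) for large $n$, and have distinct squares. Setting $\lambda_n=\lambda_0+c_0s_n^2$ proves assertion 2. ∎

## 7. Proof of Theorem C

By Theorem A, the number of isolated points of $\sigma(T_\varphi)$ is $\#\Lambda(\varphi)$.

### Part 1

Let $u,v$ be polynomials of degrees $m-1$ and $k-1$ without zeros in $\overline{\mathbb D}$. Put
$$g(z)=u(1/z)v(z)=\sum_n g_nz^n,\qquad R(z)=(z-2+z^{-1})\,g(z).$$
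This $R$ corresponds to a harmonic polynomial $\varphi$ of bidegree $(m,k)$. It satisfies the hypotheses of Theorem B with $z_0=1$ and $\lambda_0=0$. Moreover
$$R''(1)=2g(1),\qquad p'(1)=\sum_{n\ge1}n(g_{n-1}-2g_n+g_{n+1})=g_0,$$
so $2\kappa=g_0/g(1)$.

Take $a\in\mathbb D$ close to $e^{i\pi/3}$.

* For bidegrees $(1,3)$ and $(3,1)$, use $g=(1-az)^2$ and $g=(1-a/z)^2$. Then $2\kappa=(1-a)^{-2}$ is close to $e^{2\pi i/3}$.
* For bidegree $(2,2)$, use $g=(1-a/z)(1-az)$. Then $2\kappa=(1+a^2)/(1-a)^2$ is close to $-1$.

In each case $\operatorname{Re}\kappa<0$. Every other bidegree with $m+k\ge4$ is reached by multiplying one of these functions $g$ by $(1-\varepsilon/z)^{j}(1-\varepsilon z)^{l}$. For small $\varepsilon>0$ this preserves $\operatorname{Re}\kappa<0$. By Theorem B, $\Lambda(\varphi)$ is infinite.

Now let $\varphi$ be any symbol with $\Lambda(\varphi)$ infinite. By (1) and Lemma 1, each $\lambda\in\Lambda(\varphi)$ belongs to $\Lambda(\varphi_r)$ for all $r<1$ close enough to $1$. Thus
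$$\#\Lambda(\varphi_r)\to\infty\qquad(r\uparrow1).\tag{8}$$
For all but finitely many $r$, the derivative $R'$ has no zero on $|z|=r$. Then $\Lambda(\varphi_r)$ is finite by Theorem A. This proves Part 1.

### Part 2

The case $N=\infty$ is covered above. For finite $N$, we construct a symbol for which $\#\Lambda(\varphi_r)$ takes every finite value as $r$ varies.

Let $\varphi=\bar z+p$, so that $R=1/z+p$, and put
$$\chi(z)=z^2R'(z)=z^2p'(z)-1,\qquad X=\{\zeta:\chi(\zeta)\in\{1,\tfrac12,\tfrac13,\dots\}\}.$$
Here $V=\mathbb CQ$, so subtracting a constant from $F$ turns (2) into
$$\frac{F'}F=\frac1{z^2(R-\lambda)}.$$
The residue is $1$ at $0$, and $1/\chi(\zeta)$ at a simple root $\zeta$. So if $\zeta$ is the only root in $r\mathbb D$, a nonzero holomorphic solution exists there exactly when $\zeta\in X$. This is the criterion of [4, Theorem 2.4].

For $\zeta\in X$, let $\rho(\zeta)$ be the least modulus of the zeros of $R-R(\zeta)$ other than $\zeta$. Then
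$$n(r):=\#\Lambda(\varphi_r)=\#\{\zeta\in X:|\zeta|<r<\rho(\zeta)\}.\tag{9}$$
Since $r\varphi_r=\bar z+rp(rz)$, it suffices to find $p$ of degree $k$ for which $n(r)$ takes every finite value.

*An open set of symbols.* Let $\mathcal P$ be the complex affine space of functions $R=1/z+p$ with $\deg p\le k$ and $R'(1)=0$. Consider the following conditions, which together define an open subset of $\mathcal P$.

* (i) $\operatorname{Re}R''(1)<0$, and $R-R(1)$ has no zero in $\overline{\mathbb D}\setminus\{1\}$.
* (ii) $\operatorname{Re}\big(c\chi'(c)\big)>0$ at every zero $c$ of $\chi$ in $\overline{\mathbb D}\setminus\{1\}$.

Let $\mathcal U$ be the open set on which (i) and (ii) hold and $\deg p=k$. We check that it is nonempty.

Take $R=(1-z)^2(1-az)^2/z$ with $a\in\mathbb D$ close to $e^{i\pi/3}$. Then (i) holds, and
$$\chi(z)=(1-z)(1-az)\big(3az^2-(1+a)z-1\big).$$
Let $c$ be a zero of the last factor, and put $w=ac^2$. Then $(1+a)c=3w-1$, which gives
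$$c\chi'(c)=2(1-w)(1+3w),\qquad(3w-1)^2=(a+a^{-1}+2)\,w.$$
At $a=e^{i\pi/3}$, the second equation has the roots $w=(3\pm\sqrt5)/6\in(0,1)$, so $c\chi'(c)>0$. By continuity, (ii) holds for our $a$. If $k>3$, add a small nonzero multiple of $(z-1)^k$ to $R$.

*A generic choice.* We claim that for some $R\in\mathcal U$, distinct points of $X$ have distinct moduli. By Baire's theorem, it is enough to fix positive integers $j,l$ and prove this, on a dense open subset of $\mathcal U$, for the zeros of $\chi-1/j$ and $\chi-1/l$.

The discriminants of these polynomials are not identically zero on $\mathcal P$, as the example $\chi=z^{k+1}-1$ shows. So on a dense open set their zeros are simple and locally holomorphic in $R$. They are never $0$ or $1$.

Suppose that two distinct such zeros $\zeta,\tilde\zeta$ have equal moduli on an open set. Then $\zeta/\tilde\zeta$ is locally constant there, so $d\log\zeta=d\log\tilde\zeta$. Since $k\ge3$, we may vary $p'$ within $\mathcal P$ in the directions $z-1$ and $z(z-1)$. The corresponding derivatives of $\log\zeta$ are
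$$-\frac{\zeta(\zeta-1)}{\chi'(\zeta)}\qquad\text{and}\qquad-\frac{\zeta^2(\zeta-1)}{\chi'(\zeta)}.$$
Their ratio is $\zeta$. The same computation for $\tilde\zeta$ gives $\zeta=\tilde\zeta$, a contradiction. This proves the claim. Fix such an $R$.

*Counting.* The set $X$ accumulates only at zeros of $\chi$. Let $c\in\mathbb D$ be such a zero; by (ii) it is simple. The points of $X$ near $c$ are
$$\zeta=c+\frac1{j\chi'(c)}+O(j^{-2}),\qquad j\text{ large}.$$
Since $c$ is a simple critical point of $R$, the function $R-R(\zeta)$ has a second zero
$$c-\frac1{j\chi'(c)}+O(j^{-2}).$$
By (ii), this zero has smaller modulus than $\zeta$ for large $j$. Such $\zeta$ never contribute to (9).

Thus on $(0,1)$ the function $n(r)$ is a sum of indicator functions of open intervals with distinct left endpoints, and only finitely many of these intervals begin below any given $r<1$. We have $n(r)=0$ for small $r$, because $\chi(0)=-1$. This settles $N=0$. By (i), Theorem B applies with $\kappa=1/R''(1)$, so (8) gives $n(r)\to\infty$ as $r\uparrow1$.

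Given $N\ge1$, let $r_0\in(0,1)$ be the infimum of the open set $\{r:n(r)\ge N\}$. Then $n(r_0)\le N-1$. Immediately to the right of $r_0$, the function $n$ is constant and at least $N$. It is also at most $n(r_0)+1$ there, since at most one interval begins at $r_0$. So it equals $N$. ∎

**Remark.** The proof of Theorem A uses the rationality of $p$ to reach $\lambda=\infty$. It does not decide whether Weyl's theorem holds for all harmonic symbols continuous on $\overline{\mathbb D}$.
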